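\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\sX{{\mathcal X}} \def\sE{{\mathcal E}} \def\sF{{\mathcal F}}
\def\sH{{\mathcal H}} \def\sG{{\mathcal G}} \def\sA{{\mathcal A}}
\def\bP{{\mathbb P}} \def\bE{{\mathbb E}} \def\bR{{\mathbb R}}
\def\eps{\varepsilon} \def\ol{\overline} \def\wt{\widetilde}
\def\pU{\partial_{\widetilde U}U}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cpc}{\operatorname{Cap}}

\begin{document}

\title{Boundary Harnack principle for general diffusions:\\ the optimal constant and the converse}
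\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a diffusion on a length space, symmetric or not, we show that the elliptic Harnack inequality with constant $C_H$ implies the scale-invariant boundary Harnack principle on every inner uniform domain, with constant $\exp(O(\log^2 C_H))$. This bound is optimal. We prove the converse implication in annularly quasiconvex spaces, and show that it fails in every other length space which carries a symmetric diffusion satisfying the elliptic Harnack inequality.
\end{abstract}

\section{Introduction}

Let $X$ be a diffusion on a metric space $(\sX,d)$. We study the relation between two estimates for its non-negative harmonic functions. The first is the \emph{elliptic Harnack inequality} (EHI), which asks for a constant $C_H\ge2$ with
\begin{equation}\label{e:ehi}
 \sup_{B(x,r)}h\le C_H\inf_{B(x,r)}h\quad\text{for all $h\ge0$ harmonic in $B(x,2r)$.}
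\end{equation}
The second is the \emph{boundary Harnack principle} (BHP). For a domain $U$, write $B_U(\xi,r)$ for balls in its inner metric, and $\sH_U(\xi,r)$ for the non-negative harmonic functions in $B_U(\xi,r)$ which vanish along the boundary of $U$. The scale-invariant BHP holds on $U$ if there are $A_0,C_1\in(1,\infty)$ and $R(U)>0$, with $R(U)=\infty$ for unbounded $U$, such that for all boundary points $\xi$ and all $r<R(U)$,
\begin{equation}\label{e:bhp}
 u(x)v(y)\le C_1u(y)v(x)\quad\text{for } u,v\in\sH_U(\xi,A_0r),\ \ x,y\in B_U(\xi,r).
\end{equation}

For the Laplacian, \eqref{e:bhp} was proved on Lipschitz domains by Ancona \cite{Anc}, Dahlberg and Wu, and on uniform domains by Aikawa \cite{Aik}. Inner uniform domains in Dirichlet spaces with two-sided heat kernel bounds were treated in \cite{GyS,LS,Lie}; the paper \cite{LS} allows certain non-symmetric forms. Barlow and Murugan \cite{BM} then showed that, for a symmetric diffusion with regular Green functions, the EHI is enough. Their hypothesis on Green functions was found to be redundant in \cite{BCM}, and Chen \cite{Che} obtained the analogous theorem for uniform domains in doubling spaces which need not be geodesic. These arguments rest on the symmetry of the Green function. There are also proofs of the BHP which avoid Green functions, see \cite{Saf,DS} and the recent axiomatic treatment \cite{Har}, but they start from a growth lemma or a weak Harnack inequality relative to a measure.

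This leaves three questions. Is symmetry needed in \cite{BM}? How does $C_1$ depend on $C_H$? And, as asked in \cite[Remark 5.12]{BM}, which diffusions satisfy the BHP on all inner uniform domains? In that remark a diffusion on $\bR$ is given for which the BHP holds and the EHI fails.

Throughout, $(\sX,d)$ is a complete, locally compact length space with more than one point. A \emph{diffusion} is a strong Markov process with continuous paths which is not killed inside $\sX$ and is locally irreducible. The precise definitions are in Sections \ref{sec:iud} and \ref{sec:harm}. Our main theorem, together with the one after it, settles the first two questions.

\begin{theorem}\label{T:BHP}
Let $X$ be a diffusion on $(\sX,d)$ which satisfies the EHI with constant $C_H$, and let $U\subsetneq\sX$ be a $K$-inner uniform domain. Then for every $A_0>1$ the inequality \eqref{e:bhp} holds for all $\xi\in\pU$ and all $r>0$, with
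\[ C_1=\exp\big(k(\log C_H)^2\big), \]
where $k$ depends only on $K$ and $A_0$.
\end{theorem}

\begin{theorem}\label{T:sharp}
There is an absolute constant $C$ with the following property. For each $A_0>1$ and all large $n$, there is a symmetric uniformly elliptic operator in divergence form on $\bR^3$ which satisfies the EHI with $C_H=e^{Cn}$, and for which \eqref{e:bhp} in a half-space requires $C_1\ge e^{n^2/4}$.
\end{theorem}

The answer to the third question depends on the space. One calls $(\sX,d)$ \emph{annularly quasiconvex} if there is $\Lambda\ge2$ such that, for all $x$ and $r$, any two points at distance $r$ from $x$ are joined by a curve of length at most $\Lambda r$ which avoids $B(x,r/\Lambda)$. Examples are $\bR^n$, $n\ge2$, and the standard Sierpinski carpet with its geodesic metric.

\begin{theorem}\label{T:conv}
{\rm(a)} Let $(\sX,d)$ be annularly quasiconvex. A diffusion on $\sX$ satisfies the BHP on every inner uniform domain if and only if it satisfies the EHI.

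\noindent{\rm(b)} Suppose that $(\sX,d)$ is not annularly quasiconvex, and carries a regular strongly local symmetric Dirichlet form satisfying the EHI. Then it carries a symmetric diffusion which satisfies the BHP on every inner uniform domain, but not the EHI.
\end{theorem}

In (a) the constants of the BHP may depend on the domain in any way. If they are uniform, as in Theorem \ref{T:BHP}, then the converse also holds in spaces such as the Sierpinski gasket and the Vicsek set. We call $(\sX,d)$ \emph{uniformly branching} if there is $\eps>0$ such that each ball $B(x,r)\ne\sX$ contains points $q,p_1,p_2,p_3$ with
\begin{equation}\label{e:branch}
 d(q,p_1)=d(q,p_2)=d(q,p_3),\qquad d(p_i,p_j)\ge\eps r\ \text{ for } i\ne j .
\end{equation}

\begin{theorem}\label{T:branch}
Let $(\sX,d)$ be doubling and uniformly branching, and fix $A_0>1$. A diffusion on $\sX$ satisfies the EHI if and only if for each $K$ there is $C_1$ such that \eqref{e:bhp} holds for all $K$-inner uniform domains $U$, all $\xi\in\pU$ and all $r>0$.
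\end{theorem}

\begin{remark}
(1) Theorem \ref{T:BHP} involves no reference measure, Dirichlet form, dual process or Green function. It contains \cite[Theorem 1.1]{BM}; see Lemma \ref{L:MMD}.\\
(2) Among the spaces considered in \cite{BM}, Theorem \ref{T:conv} identifies exactly those on which the BHP characterizes the EHI. We do not classify the diffusions satisfying the BHP on the remaining spaces. For these we have a sufficient condition weaker than the EHI: by Theorem \ref{T:sparse}, in a doubling space the EHI is needed only outside a sparse set. This gives the BHP on connected sums of Euclidean spaces.
\end{remark}

Section \ref{sec:iud} collects the geometry, including two constructions of inner uniform domains, and Section \ref{sec:harm} sets up diffusions and harmonic functions. Section \ref{sec:hit} contains the step which replaces symmetry. There we show that the EHI forces hitting probabilities of nested sets to satisfy a quadratic recursion, and deduce a lower bound by an iteration of De Giorgi type. In Section \ref{sec:bhp} we combine this with the box method of Bass and Burdzy \cite{BB} to prove Theorem \ref{T:BHP}. Theorems \ref{T:conv} and \ref{T:branch} are proved in Section \ref{sec:conv}, and Theorem \ref{T:sharp} in Section \ref{sec:sharp}.

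The letters $c,C$ stand for positive constants whose values are unimportant. In Sections \ref{sec:hit} and \ref{sec:bhp}, $k$ stands for such a constant depending on $K$ alone.

\section{Inner uniform domains}\label{sec:iud}

By the Hopf--Rinow theorem, the closed balls $\ol B(x,r)$ of $\sX$ are compact and any two points are joined by a geodesic. Put $S(x,r)=\{y:d(x,y)=r\}$. The space is \emph{doubling} if every ball is covered by a bounded number of balls of half its radius.

Let $U\subsetneq\sX$ be non-empty, open and connected. The inner distance $d_U(x,y)$ is the infimum of the lengths of curves in $U$ from $x$ to $y$. Let $\wt U$ be the completion of $(U,d_U)$, and set
\begin{gather*}
 \pU=\wt U\setminus U,\qquad B_U(\xi,r)=\{y\in U:d_U(\xi,y)<r\}\quad(\xi\in\wt U),\\
 \delta_U(y)=d(y,\sX\setminus U),\qquad \Delta_U=\diam(U,d_U).
\end{gather*}
We have $\delta_U(y)\le d_U(y,\xi)$ for $\xi\in\pU$. Also $d_U(y,z)=d(y,z)$ when $d(y,z)<\delta_U(y)$, and so
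\begin{equation}\label{e:sep}
 d(y,z)\ge\delta_U(y)\wedge d_U(y,z)\quad\text{for } y,z\in U .
\end{equation}

\begin{definition}[Inner uniform domain]
Let $K\ge2$. A curve $\gamma$ in $U$ from $x$ to $y$ is \emph{$K$-inner uniform} if its length is at most $Kd_U(x,y)$ and
\[ \delta_U(z)\ge K^{-1}\big(d_U(x,z)\wedge d_U(y,z)\big)\quad\text{for } z\in\gamma. \]
The domain $U$ is \emph{$K$-inner uniform} if such a curve exists for all $x,y\in U$.
\end{definition}

\begin{lemma}\label{L:cork}{\rm(Cf. \cite[Lemmas 2.9 and 2.10]{BM}.)}
Let $U$ be $K$-inner uniform.\\
{\rm(a)} If $y\in U$ and $0<t\le\Delta_U/5$, there is $y'\in U$ with $d_U(y,y')=t$ and $\delta_U(y')\ge t/K$.\\
{\rm(b)} If $\delta_U\ge t$ at both ends of a $K$-inner uniform curve, then $\delta_U\ge t/(2K)$ along it.\\
{\rm(c)} No ball of radius less than $\Delta_U/(10K)$ is dense in $\sX$.
\end{lemma}

\begin{proof}
For (a), take $y'$ on an inner uniform curve from $y$ to a point at inner distance at least $2t$. For (b), consider separately the points within inner distance $t/2$ of an endpoint. Part (c) follows because $\diam\sX\ge\Delta_U/(5K)$ by (a).
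\end{proof}

The rest of this section is not needed for Theorem \ref{T:BHP}.

\begin{definition}[Sparse and lacunary sets]
A closed set $F$ is \emph{sparse} if $F\cap B(x,Mr)$ can be covered by $o(\log M)$ balls of radius $r$ as $M\to\infty$, uniformly in $x$ and $r$. It is \emph{lacunary} if $F=\{o\}$, or if $F=\{o,x_1,x_2,\dots\}$ and the numbers $a_n=d(o,x_n)>0$ satisfy either $a_{n+1}\ge10^na_n$ for all $n$, or $a_{n+1}\le10^{-n}a_n$ for all $n$.
\end{definition}

Every sequence in $\sX$ has a subsequence contained in a lacunary set. Lacunary sets are sparse. Indeed, the points with $a_n<r$ lie in $B(o,r)$, at most one point with $a_n>4Mr$ lies in $B(x,Mr)$, and only $O(\sqrt{\log M})$ points remain. Sparseness will be used through the next observation.

\begin{lemma}\label{L:gap}
Let $b\ge2$ and $m(M)=o(\log M)$. If $M$ is large enough, then for every $r>0$, any union of $m(M)$ intervals of length $6r$ is disjoint from some interval $[\rho/b,b\rho]\subset(6r,Mr)$.
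\end{lemma}

\begin{proof}
There are $c\log M$ disjoint intervals of this form, and an interval of length $6r$ meets at most two of them.
\end{proof}

The following lemma is close to results of Herron \cite{Her}.

\begin{lemma}\label{L:punct}
If $\sX$ is annularly quasiconvex and $F$ is lacunary, then $U=\sX\setminus F$ is $K$-inner uniform and $d_U\le Kd$, where $K=K(\Lambda)$. In particular $\pU$ can be identified with $F$.
\end{lemma}

\begin{proof}
Note that $d(x_n,F\setminus\{x_n\})\ge a_n/2$. We first prove two facts.

(i) \emph{A geodesic of length $t$ contains a point with $\delta_U\ge t/100$.} It has a subsegment of length $3t/8$ outside $B(o,t/8)$. A ball $B(p,t/100)$, $p\in F$, which meets this subsegment has $p=x_n$ with $a_n>t/10$. Such balls are disjoint, so they cannot cover the subsegment.

(ii) \emph{Points $y,z$ with $\delta_U\ge t$ are joined by a curve of length at most $C(d(y,z)+t)$ on which $\delta_U\ge t/C$.} Given a curve with endpoints outside $B(p,s)$, we can replace the part between its first and last visits to $\ol B(p,s)$ by a curve of length at most $\Lambda s$ in $\ol B(p,\Lambda s)\setminus B(p,s/\Lambda)$. Start with a geodesic from $y$ to $z$, and make this detour around $B(o,t)$. Let $\ell$ be the length of the resulting curve, and put $s=t/(20\Lambda^2)$. A point of $F$ within distance $s$ of the curve is some $x_n$ with $a_n\ge t/(2\Lambda)$, so it lies at distance at least $5\Lambda s$ from the rest of $F$. There are therefore at most $1+\ell/(4\Lambda s)$ such points. Make a detour around each $B(x_n,s)$ in turn. This adds at most $\Lambda s+\ell$ to the length, and $\delta_U\ge s/\Lambda$ on the final curve.

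Now let $y,z\in U$ be distinct, and let $\ell_j=2^{-j}d(y,z)$. By (i) there are points $y_0,\dots,y_J=y$ with $d(y,y_j)\le\ell_j$ and $\delta_U(y_j)\ge\ell_j/100$, and similar points $z_j$. Use (ii) to join $y_{j+1}$ to $y_j$, $y_0$ to $z_0$, and $z_j$ to $z_{j+1}$. The pieces with index $j$ have length at most $C\ell_j$, and $\delta_U\ge\ell_j/C$ on them. Their concatenation is inner uniform and has length at most $Cd(y,z)$.
\end{proof}

The next construction is due to Rajala \cite{Raj}. We give the proof because we need to know what $K$ depends on.

\begin{lemma}\label{L:raj}
Let $\sX$ be doubling, and let $Z$ be a non-empty connected set of diameter at most $Ms$. There is a connected open set $U$ with $Z\subset U\subset\{d(\cdot,Z)<s\}$ which, unless $U=\sX$, is $K$-inner uniform. Here $K$ depends only on $M$ and the doubling constant.
\end{lemma}

\begin{proof}
Let $N$ bound the size of a $t$-separated set in a ball of radius $7t$, for all $t$. Put $\eta=1/(20N)$, $t_j=\eta^js/10$ and $Z_0=Z$. Given $Z_j$, take a maximal $t_j$-separated subset $P_j$. Choose radii $r_p\in[2t_j,3t_j]$, $p\in P_j$, one at a time so that
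\begin{equation}\label{e:radii}
 d(p,p')-r_p-r_{p'}\notin(0,10t_{j+1})\quad\text{for } p\ne p'.
\end{equation}
This is possible, since at each stage the excluded values have measure at most $10Nt_{j+1}=t_j/2$. Set $Z_{j+1}=\bigcup_{p\in P_j}\ol B(p,r_p)$ and $U=\bigcup_jZ_j$. Then $U$ is open, lies within $4t_0$ of $Z$, and $\delta_U\ge t_j$ on $Z_j$.

From any point of $Z_{l+1}$ there is a geodesic in $Z_{l+1}$, of length at most $3t_l$, to a centre in $Z_l$. Repeating this, each $y\in U$ is joined to each $Z_j$ by a curve of length at most $4t_j$, along which $\delta_U$ is at least $\eta/4$ times the length travelled.

Let $y,z\in U$ satisfy $t_{j+2}<d(y,z)\le t_{j+1}$ with $j\ge0$. Follow these curves to $y',z'\in Z_{j+1}$, say $y'\in\ol B(p,r_p)$ and $z'\in\ol B(p',r_{p'})$. As $d(y',z')\le9t_{j+1}$, the two balls intersect by \eqref{e:radii}. So $y'$ and $z'$ are joined in $Z_{j+1}$ by a curve of length at most $12t_j$. If instead $d(y,z)>t_1$, follow the curves to $Z_1$. This is a connected union of boundedly many closed balls, so any two of its points are joined in it by a curve of length at most $Ct_0$. In both cases the whole curve is $K$-inner uniform.
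\end{proof}

\section{Diffusions and harmonic functions}\label{sec:harm}

\subsection{Harmonic functions}

Let $\sX_0$ be a dense Borel subset of $\sX$. Let $X=(X_t,\bP^x,x\in\sX_0)$ be a strong Markov process in $\sX_0$, with paths continuous up to the lifetime $\zeta$. We allow $\sX_0\ne\sX$ in order to include processes defined by Dirichlet forms. Functions are universally measurable, and statements about their values refer to points of $\sX_0$. Put
\[ T_A=\inf\{t\in[0,\zeta):X_t\in A\},\qquad \tau_D=T_{\sX\setminus D}. \]
An open set is \emph{admissible} if it is bounded and not dense in $\sX$.

\begin{definition}[Diffusion]\label{D:diff}
We call $X$ a \emph{diffusion} if, for all $x\in\sX_0$:\\
(D1) $\bP^x(\tau_D<\infty)=1$ for every admissible $D$;\\
(D2) $\bP^x(T_B<\tau_D)>0$ whenever $D\ni x$ is open and connected, and $B\subset D$ is open and non-empty.
\end{definition}

For admissible $V$ write $H_Vf(x)=\bE^xf(X_{\tau_V})$.

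\begin{definition}[Harmonic functions]
A function $u:D\to[0,\infty)$ is \emph{harmonic} in the open set $D$ if $u=H_Vu$ on $V$ for every admissible $V$ with $\ol V\subset D$. For $\xi\in\wt U$, a function $u:B_U(\xi,R)\to[0,\infty)$ belongs to $\sH_U(\xi,R)$ if, after it is set equal to $0$ off $U$, we have $u=H_Vu$ on $V$ for every $\rho<R$ and every admissible $V\subset B_U(\xi,\rho)$.
\end{definition}

\begin{definition}[Elliptic Harnack inequality]
The \emph{EHI holds in} an open set $G$ if \eqref{e:ehi} holds whenever $B(x,2r)\subset G$ and $B(x,2r)\ne\sX$. If no set is mentioned, then $G=\sX$.
\end{definition}

Replacing $2$ by another number greater than $1$ changes only the constant, by chaining along geodesics. Suppose that the EHI holds in $D\ne\sX$ and that $u$ is harmonic in $D$. Constants are harmonic by (D1), so the usual oscillation argument shows that $u$ extends continuously to all of $D$. We always use this extension. If $\gamma$ is a curve of length $\ell$ from $x$ to $y$, and $B(z,2t)\subset D$ for all $z\in\gamma$, then
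\begin{equation}\label{e:chain}
 u(x)\le C_H^{\lceil\ell/t\rceil}u(y).
\end{equation}
In particular, on each component of $D$ either $u>0$ or $u\equiv0$.

\subsection{Dirichlet spaces}

Let $\mu$ be a Radon measure of full support, and $(\sE,\sF)$ a regular strongly local symmetric Dirichlet form on $L^2(\sX,\mu)$. Normalize its energy measures by $\sE(f,f)=\int d\Gamma(f,f)$. A function $u\in\sF_{\loc}(D)$ is \emph{$\sE$-harmonic} in $D$ if $\sE(u,f)=0$ for all $f\in\sF\cap C_c(D)$. The EHI for the form means \eqref{e:ehi} for such functions, with essential bounds. We call the form \emph{locally irreducible} if its part on each connected open set is irreducible.

\begin{lemma}\label{L:MMD}
{\rm(a)} If the form satisfies the EHI and $D$ is open and connected, then any indicator function in $\sF_{\loc}(D)$ is a.e.\ constant. In particular the form is locally irreducible.\\
{\rm(b)} If the form is locally irreducible, then its Hunt process is a diffusion outside a properly exceptional set. Given an open set $G$, the exceptional set can be chosen so that the EHI in $G$ holds for the diffusion if and only if it holds for the form, with the same constant.\\
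{\rm(c)} In the setting of {\rm(b)}, let $u\ge0$ be $\sE$-harmonic in $B_U(\xi,R)$, with Dirichlet boundary conditions along $\pU$ in the sense of \cite{BM}. After enlarging the exceptional set, the quasi-continuous version of $u$ lies in $\sH_U(\xi,R)$.
\end{lemma}

\begin{proof}
(a) By the chain rule such a function has zero energy measure. It is therefore $\sE$-harmonic, and has a continuous version. The indicator of an invariant set of the part on $D$ belongs to $\sF_{\loc}(D)$ by \cite[Proposition 2.1.6]{CF}.

(b) For fixed $D$ and $B$, (D1) and (D2) hold for quasi-every $x$, by \cite[Proposition 3.2]{BCM} and \cite[Theorem 3.5.6]{CF}. By monotonicity, countably many pairs $(D,B)$ suffice. A countable union of polar sets lies in a properly exceptional set.

If $B=B(x,2r)$ is admissible and $0\le f\in C_c(\sX)$, then $H_Bf$ is quasi-continuous and $\sE$-harmonic in $B$ \cite[Proposition 2.9(iii)]{BCM}. So for $B\subset G$ the EHI for the form gives \eqref{e:ehi} for $H_Bf$ off a polar set. Discard these sets for countable dense families of $x,r,f$. For these balls, the exit laws from any two points of $B(x,r)\cap\sX_0$ are then comparable within a factor $C_H$. Approximating a general ball from inside gives the EHI for the diffusion. Conversely, an $\sE$-harmonic $u\ge0$ is q.e.\ the increasing limit of $H_B(u\wedge n)$ on each smaller ball $B$, by \cite[Proposition 2.9(ii)]{BCM}.

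(c) Let $\rho<\rho'<R$. The boundary condition provides $u^\#\in\sF$ which equals $u$ on $B_U(\xi,\rho')$ and vanishes q.e.\ off $U$. For admissible $V\subset B_U(\xi,\rho)$ we have $u^\#=H_Vu^\#$ q.e., by (D1) and \cite[Theorem 3.4.8]{CF}. By the strong Markov property, countably many $V$ suffice.
\end{proof}

\section{Hitting probabilities}\label{sec:hit}

In this section and the next, $X$ is a diffusion and $\theta=5\log_2C_H$.

\begin{lemma}\label{L:hit}
Let $x\in\sX_0$, $d(x,z)\le R$ and $0<s\le R$. If the EHI holds in $B(x,2R)$, then
\[ \bP^x\big(T_{B(z,s)}<\tau_{B(x,2R)}\big)\ge\Big(\frac{s}{64R}\Big)^{\theta}. \]
\end{lemma}

\begin{proof}
We may assume that $R=d(x,z)\ge s$. The function
\[ \phi(y)=d(x,y)-\tfrac12d(z,y) \]
is $\frac32$-Lipschitz, and decreases at rate at least $\frac12$ along every geodesic running towards $x$. For $0<a\le s/4$ set
\[ \Phi_a=\{\phi\ge R-a\},\qquad B_a=B(x,R+a),\qquad p(a)=\bP^x(T_{\Phi_a}<\tau_{B_a}). \]
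Then $x\notin\Phi_a$, and $\Phi_a\cap B_a$ is a neighbourhood of $z$ contained in $B(z,4a)$. So $p$ is non-decreasing, it is positive by (D2), and it is enough to bound $p(s/4)$ from below. We claim that
\begin{equation}\label{e:quad}
 p(b)\le\Big(\frac{2R}{a-b}\Big)^\theta p(a)^2\quad\text{for } 0<b<a\le s/4 .
\end{equation}

Put $t=a-b$ and $g(y)=\bP^y(T_{\Phi_b}<\tau_{B_a})$. This function is harmonic in $\Omega=B_a\setminus\Phi_b$, and $g(x)\le p(a)$. A path from $x$ which reaches $\Phi_b$ inside $B_b$ first enters $\Phi_a$ at a point $y$ with $\phi(y)=R-a$ and $d(x,y)<R+b$. By the strong Markov property,
\[ p(b)\le p(a)\sup g(y), \]
the supremum being over such $y$. Let $y_\sigma$ be the point at distance $\sigma$ from $y$ on a geodesic from $y$ to $x$. Then
\[ \phi(y_\sigma)\le R-b-t-\sigma/2,\qquad d(x,y_\sigma)<R+a-t-\sigma, \]
and hence $B(y_\sigma,(t+\sigma)/3)\subset\Omega$. One application of the EHI thus allows us to multiply $t+\sigma$ by $7/6$. Since $t+d(x,y)<2R$, we reach $x$ in at most $\lceil\log_{7/6}(2R/t)\rceil\le5\log_2(2R/t)$ steps. So $g(y)\le(2R/t)^\theta g(x)$, which proves \eqref{e:quad}.

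Let $p_j=p((1+2^{-j})s/8)$. By \eqref{e:quad},
\[ 2^{-j-1}\log p_{j+1}\le2^{-j}\log p_j+2^{-j-1}\theta\log(2^{j+5}R/s). \]
As $p_j\ge p(s/8)>0$, we have $2^{-j}\log p_j\to0$. Summing over $j\ge0$ gives $0\le\log p_0+\theta\log(64R/s)$.
\end{proof}

We need a packing bound which is polynomial in $C_H$. The idea of bounding the size of a ball by counting disjoint hitting events comes from \cite{Bar,BM18}.

\begin{lemma}\label{L:pack}
Let $x\in\sX_0$ and $0<s\le R$, and suppose that the EHI holds in $B(x,2R)$. An $s$-separated subset of $B(x,R)$ has at most $m\,128^{\theta m}$ points, where $m=\lceil13R/s\rceil$.
\end{lemma}

\begin{proof}
Let $z_i$ be the points, and put $t=s/13$. Let $\gamma_i$ be a geodesic from $x$ to $z_i$, let $V_i$ be its open $5t$-neighbourhood, and let $\sG_i=\{T_{\ol B(z_i,t)}<\tau_{V_i}\}$. Apply Lemma \ref{L:hit}, with radii $t$ and $2t$, successively at $m$ points spaced at most $t$ apart along $\gamma_i$. This gives $\bP^x(\sG_i)\ge128^{-\theta m}$.

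Suppose that $i\ne j$ and $|d(x,z_i)-d(x,z_j)|\le t$. If some $q\in\gamma_i$ had $d(q,z_j)<6t$, then $d(q,z_i)=d(x,z_i)-d(x,q)<7t$, and so $d(z_i,z_j)<s$. Hence $V_i$ misses $\ol B(z_j,t)$, and likewise $V_j$ misses $\ol B(z_i,t)$. So $\sG_i$ and $\sG_j$ are disjoint. Dividing the points into $m$ classes according to their distance from $x$ completes the proof.
\end{proof}

For a $K$-inner uniform domain $U$, write $U_t=\{y\in U:\delta_U(y)<t\}$.

\begin{lemma}\label{L:layer}
There is $Q$, with $1\le Q\le C_H^k$, such that the following holds. If $10Kt\le\Delta_U$, $y\in U_t\cap\sX_0$, $\sigma>0$, and the EHI holds in $B(y,\sigma+12Kt)$, then
\[ \bP^y\big(\tau_{B_U(y,\sigma)}<\tau_{U_t}\big)\le\exp\Big(1-\frac{\sigma}{Qt}\Big). \]
\end{lemma}

\begin{proof}
Put $s=2Kt$, and let $z\in U_t\cap B_U(y,\sigma)\cap\sX_0$. By Lemma \ref{L:cork}(a) there is $z'$ with $d(z,z')\le s$ and $\ol B(z',t)\cap U_t=\emptyset$. So by Lemma \ref{L:hit},
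\begin{equation}\label{e:escape}
 \bP^z(\tau_{U_t}<\tau_{B(z,2s)})\ge p:=(128K)^{-\theta}.
\end{equation}
By Lemma \ref{L:pack}, a $2t$-separated subset of $B(z,3s)$ has at most $N$ points, for an integer $N\le C_H^k$. We claim that the component of $U\cap B(z,2s)$ containing $z$ lies in $B_U(z,3Ns)$. Otherwise it contains points $z_0,\dots,z_N$ with $d_U(z,z_i)=3is$. Choose $z_i'$ with $d_U(z_i,z_i')=s$ and $\delta_U(z_i')\ge2t$. These $N+1$ points lie in $B(z,3s)$ and are $2t$-separated by \eqref{e:sep}, a contradiction.

Thus \eqref{e:escape} gives $\bP^z(\tau_{B_U(z,3Ns)}<\tau_{U_t})\le1-p$. By the strong Markov property, the probability in the statement is at most $(1-p)^{\lfloor\sigma/(3Ns)\rfloor}$. Take $Q=6KN/p$.
\end{proof}

\section{Proof of the boundary Harnack principle}\label{sec:bhp}

Fix a $K$-inner uniform domain $U$, and put $A_1=200K^2$. We begin with a local estimate, centred at an arbitrary point of $U$. Its proof consists of a Carleson estimate followed by the box argument; compare \cite{BB,Aik,DS}.

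\begin{proposition}\label{P:local}
Let $x_0\in U$ and $0<r\le\Delta_U/A_1$, and suppose that the EHI holds in $B(x_0,A_1r)$. If $u,v\in\sH_U(x_0,A_1r)$, then
\[ u(x)v(y)\le\exp\big(k(\log C_H)^2\big)\,u(y)v(x)\quad\text{for } x,y\in B_U(x_0,r). \]
\end{proposition}

\begin{proof}
Write $B(\rho)=B_U(x_0,\rho)$. The set $D=B(10Kr)$ is admissible by Lemma \ref{L:cork}(c), and $H_D(u\wedge n)\uparrow u$ on $D$. The argument below takes place inside $D$, so we may assume that $u$ and $v$ are bounded. Choose $x^*$ with $d_U(x_0,x^*)=r$ and $\delta_U(x^*)\ge r/K$. If $u$ or $v$ vanishes at $x^*$, then it vanishes on $D$. We may therefore take $u(x^*)=v(x^*)=1$.

\smallskip\noindent\emph{Step 1: Harnack chains.} Let $\kappa=25K^3\log_2C_H$. We claim that
\begin{equation}\label{e:poly}
 (t/4r)^\kappa\le u(y),v(y)\le(4r/t)^\kappa\quad\text{if } y\in B(4r),\ \delta_U(y)\ge t,\ 0<t\le r.
\end{equation}
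Let $J\ge0$ be the least integer with $2^{-J}r\le t$. Put $y_{-1}=x^*$ and $y_J=y$. For $0\le j<J$ choose $y_j$ with $d_U(y,y_j)=2^{-j}r$ and $\delta_U(y_j)\ge2^{-j}r/K$. An inner uniform curve from $y_{j-1}$ to $y_j$ has length at most $6K2^{-j}r$. By Lemma \ref{L:cork}(b), its $2^{-j}r/(2K^2)$-neighbourhood lies in $D$. So by \eqref{e:chain} each of these curves costs a factor at most $2^\kappa$. There are $J+1\le\log_2(4r/t)$ of them, and \eqref{e:poly} follows.

For $j\ge1$ define
\[ \sigma_j=2^{-j}r,\qquad t_j=\frac{4^{-j}r}{4\kappa Q},\qquad \lambda_j=(4r/t_j)^\kappa=4^{\kappa(j-1)}\lambda_1 . \]
For $y\in U_{t_j}\cap B(4r)$, let $Y$ be the point at which the process started from $y$ leaves $U_{t_j}\cap B_U(y,\sigma_j)$. Then $u(y)=\bE^yu(Y)$ and $v(y)=\bE^yv(Y)$. Either $Y\notin U$, in which case $u(Y)=v(Y)=0$, or $d_U(y,Y)\le\sigma_j$. By Lemma \ref{L:layer},
\begin{equation}\label{e:qj}
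 \bP^y(Y\in U_{t_j})\le\exp(1-2^{j+2}\kappa)\le8^{-\kappa j}.
\end{equation}

\smallskip\noindent\emph{Step 2: Carleson estimate.} Let $M_j$ be the supremum of $v$ on $B(4r-2\sigma_j)$. By \eqref{e:poly} and \eqref{e:qj},
\[ M_j\le\lambda_j+8^{-\kappa}M_{j+1}. \]
The $M_j$ are bounded, so iteration gives $M_1\le\lambda_1\sum_{i\ge0}2^{-\kappa i}\le2\lambda_1$. That is, $v\le2\lambda_1$ on $B(3r)$.

\smallskip\noindent\emph{Step 3: Box argument.} Let $S_j$ be the supremum of $v/u$ on $B(r+2\sigma_j)\setminus U_{t_j}$. By \eqref{e:poly}, $S_1\le\lambda_1^2$. Suppose that $y\in B(r+\sigma_j)$ and $t_{j+1}\le\delta_U(y)<t_j$. By Step 2, \eqref{e:qj}, and the bound $u(y)\ge1/\lambda_{j+1}$,
\[ v(y)\le S_j\bE^yu(Y)+2\lambda_18^{-\kappa j}\le\big(S_j+2\lambda_1^22^{-\kappa j}\big)u(y). \]
Hence $S_{j+1}\le S_j+2^{1-j}\lambda_1^2$, and so $v\le3\lambda_1^2u$ on $B(r)$. The same holds with $u$ and $v$ exchanged. This proves the inequality with constant $9\lambda_1^4$, and
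\[ \log\lambda_1=\kappa\log(64\kappa Q)\le k(\log C_H)^2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BHP}]
We may assume that $r\le2\Delta_U$, since $B_U(\xi,2\Delta_U)=U$. As inner balls are connected, we may also assume that $u,v>0$. Any $x,y\in B_U(\xi,r)$ are joined in this ball by a curve of length at most $2r$, passing close to $\xi$. Apply Proposition \ref{P:local}, with radius $\rho=((A_0-1)\wedge1)r/(2A_1)$, at points spaced $\rho/2$ apart along the curve. The number of applications depends only on $K$ and $A_0$.
\end{proof}

Because Proposition \ref{P:local} is local, the hypothesis can be weakened. For $F=\{o\}$, the condition below is the Harnack inequality for remote balls studied in \cite{GS}.

\begin{theorem}\label{T:sparse}
Let $\sX$ be doubling and let $F$ be sparse. If a diffusion satisfies the EHI in $\sX\setminus F$, then it satisfies the BHP on every inner uniform domain $U$. The constants $A_0,C_1$ depend on $U$ only through $K$, and $R(U)=\Delta_U/A_0$.
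\end{theorem}

\begin{proof}
Let $M$ be large and $A_0=10KM$. Fix $\xi\in\pU$, $r<\Delta_U/A_0$ and $u,v\in\sH_U(\xi,A_0r)$.

For any $q\in\sX$, the set $U\cap B(q,2r)$ is covered by boundedly many inner balls of radius $3r$. To see this, take points $y_i$ in it at mutual inner distances at least $3r$. Choose $y_i'$ with $d_U(y_i,y_i')=r$ and $\delta_U(y_i')\ge r/K$. By \eqref{e:sep} the $y_i'$ are $r/K$-separated points of $B(q,3r)$, so doubling bounds their number.

It follows that $Z=\{y\in B_U(\xi,Mr):d(y,F)<r\}$ is covered by $o(\log M)$ inner balls of radius $3r$. By Lemma \ref{L:gap} we can fix $M$, independently of $\xi$ and $r$, so that the values of $d_U(\xi,\cdot)$ on $Z$ miss some interval $[\rho/(2K),2K\rho]\subset(6r,Mr)$.

Let $S=\{y\in U:d_U(\xi,y)=\rho\}$. An inner uniform curve $\gamma$ between $a,b\in S$ has length at most $2K\rho$. Each $z\in\gamma$ is either within inner distance $\rho/2$ of an endpoint, or has $\delta_U(z)\ge\rho/(2K)$. So $\rho/(2K)\le d_U(\xi,z)\le2K\rho$, and therefore $B(z,r)\cap F=\emptyset$. Applying Proposition \ref{P:local} with radius $r/A_1$ along $\gamma$ gives
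\[ u(a)v(b)\le C_1u(b)v(a)\quad\text{for } a,b\in S. \]
Now integrate in $a$ and $b$ against the exit laws of $B_U(\xi,\rho)$ from $x$ and $y$.
\end{proof}

\begin{example}
Let $\sX$ be a complete Riemannian manifold which is doubling as a metric space, with Ricci curvature at least $-C(1+d(o,\cdot))^{-2}$. The gradient estimate of \cite{CY} gives the EHI in $\sX\setminus\{o\}$. So Brownian motion satisfies the BHP on all inner uniform domains. This applies to the connected sum of two copies of $\bR^n$, $n\ge3$, where the EHI fails because there are non-constant bounded harmonic functions.
\end{example}

\section{The converse}\label{sec:conv}

To pass from functions which vanish on a boundary to arbitrary harmonic functions, we use a last exit decomposition. Let $D$ be admissible, $U$ a domain, and $S\subset D\cap U$ compact. Let $h$ be harmonic in a neighbourhood of $\ol D$, and set
\begin{equation}\label{e:uv}
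 u(x)=\bE^x[h(X_{\tau_D});\tau_D<\tau_U],\qquad v(x)=\bP^x(\tau_D<\tau_U).
\end{equation}
By the strong Markov property, $u,v\in\sH_U(\xi,R)$ whenever $B_U(\xi,R)\subset D$. Let $\sG(U,S)$ be the event that, for some $t<\tau_D$, the path is in $S$ at time $t$ and stays in $U$ during $[t,\tau_D]$.

\begin{lemma}\label{L:switch}
If $u(a)v(b)\le C_1u(b)v(a)$ for all $a,b\in S$, then
\[ \bE^x\big[h(X_{\tau_D});\sG(U,S)\big]\,\bP^y\big(\sG(U,S)\big)\le C_1h(y)\quad\text{for } x,y\in D. \]
\end{lemma}

\begin{proof}
Let $\sigma_1=T_S$, and let $\sigma_{j+1}$ be the first visit to $S$ after the first exit from $U$ following $\sigma_j$. Since $d(S,\sX\setminus U)>0$ and paths are continuous, only finitely many $\sigma_j$ precede $\tau_D$. So $\sG=\sG(U,S)$ is the disjoint union over $j$ of the events that $\sigma_j<\tau_D$ and the path stays in $U$ during $[\sigma_j,\tau_D]$. With $\nu_x=\sum_j\bP^x(X_{\sigma_j}\in\cdot\,,\sigma_j<\tau_D)$, the strong Markov property gives
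\[ \bE^x[h(X_{\tau_D});\sG]=\int_Su\,d\nu_x\le h(x),\qquad \bP^x(\sG)=\int_Sv\,d\nu_x\le1. \]
Integrate the hypothesis against $\nu_x(da)\nu_y(db)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conv}{\rm(a)}]
One direction is Theorem \ref{T:BHP}. Suppose that the BHP holds on every inner uniform domain and that the EHI fails. Then for each $n\ge2$ there are a ball $B(x_n,nr_n)\ne\sX$ and a harmonic function $h_n$ in it with
\begin{equation}\label{e:fail}
 \sup_{B(x_n,r_n)}h_n>n\inf_{B(x_n,r_n)}h_n .
\end{equation}
Along a subsequence the $x_n$ lie in a lacunary set $F$. By Lemma \ref{L:punct}, $U=\sX\setminus F$ is $K$-inner uniform. Let $A_0,C_1,R(U)$ be its BHP constants, and put $b=3KA_0$. Since $F$ is sparse, Lemma \ref{L:gap} gives $M$, independent of $n$, and $\rho_n\in(r_n,Mr_n/b)$ such that
\[ F\cap\{\rho_n\le d(x_n,\cdot)\le b\rho_n\}=\emptyset. \]
Take $n>M\vee C_1$ so large that $Mr_n<R(U)$. This is possible because $r_n\to0$ if $\sX$ is bounded, and $R(U)=\infty$ otherwise.

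Let $D=B(x_n,b\rho_n)$, $S=S(x_n,\rho_n)$ and $h=h_n$. Then $S\subset B_U(x_n,2K\rho_n)$ and $B_U(x_n,2KA_0\rho_n)\subset D$. So the BHP at $x_n$ gives the hypothesis of Lemma \ref{L:switch}. A path started in $B(x_n,r_n)$ must visit $S$ before $\tau_D$, and it avoids $F$ between its last such visit and $\tau_D$. Thus $\sG(U,S)$ has probability one, and $h_n(x)\le C_1h_n(y)$ for $x,y\in B(x_n,r_n)$. This contradicts \eqref{e:fail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:branch}]
Again we need only derive the EHI. Let $h$ be harmonic in $B(x_0,8A_0r)\ne\sX$. Choose $q,p_1,p_2,p_3\in B(x_0,r)$ as in \eqref{e:branch}, and put $s=\eps r/4$ and $D=B(q,7A_0r)$. The balls $B(p_i,s)$ lie in $B(q,3r)$ and do not contain $q$. A geodesic starting from $q$ meets at most one of them. Indeed, if it contained $a\in B(p_i,s)$ and $b\in B(p_j,s)$, then $d(a,b)=|d(q,a)-d(q,b)|<2s$, and so $d(p_i,p_j)<4s$.

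Let $Z_i$ be the component of $\ol D\setminus B(p_i,s)$ which contains $q$. Lemma \ref{L:raj} gives a $K$-inner uniform domain $U_i\supset Z_i$ with $p_i\notin U_i$, where $K$ is independent of $x_0$ and $r$. Following a geodesic from $q$ to $p_i$ until it leaves $U_i$, we find a boundary point $\xi_i$ of $U_i$ with $d_{U_i}(q,\xi_i)<2r$. Let $S_i$ be the set of points of $S(q,3r)$ which are joined to $q$ by a geodesic avoiding $B(p_i,s)$. This is a compact subset of $Z_i$, and
\[ S_i\subset B_{U_i}(\xi_i,5r),\qquad B_{U_i}(\xi_i,5A_0r)\subset D. \]
So Lemma \ref{L:switch} applies to $\sG_i=\sG(U_i,S_i)$.

Consider a path started in $B(x_0,r)$. Its last visit to $S(q,3r)$ before $\tau_D$ is at a point which lies in $S_i$ for at least two values of $i$. For these $i$ it then stays in $Z_i$ until $\tau_D$. So at least two of $\sG_1,\sG_2,\sG_3$ occur, and any two such paths have one of these events in common. Hence for $x,y\in B(x_0,r)$,
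\[ h(x)\le\sum_{i=1}^3\bE^x[h(X_{\tau_D});\sG_i]\,\bP^y(\sG_i)\le3C_1h(y).\qedhere \]
\end{proof}

\begin{remark}
For a locally irreducible Dirichlet form, both proofs remain valid if the BHP and EHI are read in the analytic sense of \cite{BM}. By truncation we may take $h$ bounded. For $u$ as in \eqref{e:uv}, the function $H_D(h\one_U)-u$ then agrees q.e.\ on $D$ with a bounded excessive function of the part process on $D$. So $u$ is quasi-continuous, lies in $\sF_{\loc}(D)$, and vanishes q.e.\ on $D\setminus U$. The same is true of $v$. The analytic BHP therefore applies to $u$ and $v$ off a polar set, which we add to the exceptional set.
\end{remark}

For Theorem \ref{T:conv}(b) we quote two facts about a regular strongly local symmetric form $(\sE,\sF)$ on $\sX$ which satisfies the EHI. The first is stability \cite[Corollary 1.4]{BCM}: every regular strongly local form $(\sE',\sF)$ with $C^{-1}\sE\le\sE'\le C\sE$ also satisfies the EHI. For the second, let $\Cpc(x,s,R)$ be the capacity of $B(x,s)$ in $B(x,R)$. By \cite[Lemmas 5.22 and 5.23]{BCM} (see also \cite[Proposition 4.11(c)]{BM}), there is $C$ such that for $t\le\diam(\sX)/C$,
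\[ \Cpc(x,10t,20t)\le C\Cpc(x,t,2t)\le C^2\Cpc(x,t,40t). \]
If $d(y,z)\le8t$, then $\Cpc(y,t,40t)\le\Cpc(z,10t,20t)$ by monotonicity, and so
\begin{equation}\label{e:cap}
 0<\Cpc(y,t,2t)\le C^2\Cpc(z,t,2t)<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:conv}{\rm(b)}]
Let $(\sE,\sF)$ be the given form. By Lemmas \ref{L:MMD} and \ref{L:pack}, $\sX$ is doubling.

\smallskip\noindent\emph{Step 1: Disconnected annuli.} Suppose that two points of $S(x,s)$ lie in the same component of $\{s/n<d(x,\cdot)<2s\}$. Using a maximal $s/(10n)$-separated subset of this component, we can join them by a curve of length at most $C(n)s$ which avoids $B(x,s/(2n))$. As $\sX$ is not annularly quasiconvex, for each $n\ge2$ there must be $x_n,s_n$ and two points of $S(x_n,s_n)$ in different components of $\{s_n/n<d(x_n,\cdot)<2s_n\}$.

Passing to a subsequence, there is $o\in\sX$ such that $a_n=d(o,x_n)$ tends to $0$ or $\infty$. On a logarithmic scale, $[s_n/n,s_n]$ contains an interval $[r_n,R_n]$ whose length, and whose distances from $1$ and from $a_n$, tend to infinity. On
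\[ \sA_n=\{r_n<d(x_n,\cdot)<R_n\} \]
the function $d(o,\cdot)$ is then within a factor $2$ of $a_n$ or of $d(x_n,\cdot)$. So the sets $\ol{\sA_n}$ avoid $o$, and eventually leave each compact subset of $\sX\setminus\{o\}$. Along a further subsequence they are disjoint, and $F=\{o\}\cup\{x_n\}$ is lacunary.

Put $\rho_n=\sqrt{r_nR_n}$. Geodesics from $x_n$ to the two points found above cross $S(x_n,\rho_n)$ at points $y_n,z_n$ which lie in different components of $\sA_n$. Let $W_n$ be the component containing $y_n$.

\smallskip\noindent\emph{Step 2: The new form.} Define
\[ w=\frac{d(x_n,\cdot)}{r_n}\wedge\frac{R_n}{d(x_n,\cdot)}\ \text{ on } W_n,\qquad w=1\ \text{ off }\bigcup_nW_n. \]
Then $w\ge1$, and $w$ is continuous off $o$. The form $\sE^w(f,f)=\int w\,d\Gamma(f,f)$ is an increasing limit of closed forms, so it is closed on $\{f\in\sF:\sE^w(f,f)<\infty\}$. Let $\sF^w$ be the closure of the compactly supported continuous functions in this domain. It contains all $f\in\sF\cap C_c(\sX)$ which are constant near $o$, and these are uniformly dense in $C_c(\sX)$. Thus $(\sE^w,\sF^w)$ is a regular strongly local Dirichlet form. Its domain agrees locally with $\sF$ away from $o$. Since $\sF^w\subset\sF$, it is locally irreducible by Lemma \ref{L:MMD}(a), and so it defines a diffusion.

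\smallskip\noindent\emph{Step 3: The BHP holds.} Along any curve, $\log w$ has slope at most $1/d(\cdot,F)$. So if $B(y,4\rho)\cap F=\emptyset$, then $|\log w-\log w(y)|\le1$ on $B(y,2\rho)$. We claim that \eqref{e:ehi} holds for $\sE^w$, with one constant, on all these balls $B(y,2\rho)$. If not, take a sequence $B_m$ of them whose constants tend to infinity. After passing to a subsequence, either the $B_m$ are disjoint or they all meet $B_1$. In both cases there is a Borel function $w':\sX\to[e^{-3},e^3]$ which is a constant multiple of $w$ on each $B_m$. The form $\int w'\,d\Gamma$ has the same harmonic functions in $B_m$ as $\sE^w$, and it satisfies the EHI by stability. This contradiction proves the claim. So the EHI holds in $\sX\setminus F$, and Theorem \ref{T:sparse} gives the BHP on every inner uniform domain.

\smallskip\noindent\emph{Step 4: The EHI fails.} Let $t=\rho_n/4$, so that $d(y_n,z_n)\le8t$ and $t/\diam(\sX)\to0$. For large $n$ we have $w\ge\frac12\sqrt{R_n/r_n}$ on $\ol B(y_n,2t)$, and $w=1$ on $\ol B(z_n,2t)$. Since $\sE$ satisfies \eqref{e:cap}, the ratio $\Cpc(y_n,t,2t)/\Cpc(z_n,t,2t)$ for $\sE^w$ tends to infinity. So $\sE^w$ violates \eqref{e:cap}.
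\end{proof}

\section{Optimality of the constant}\label{sec:sharp}

The example has a highly conducting wire running close to the boundary of a half-space. The process moves easily along the wire. To reach the interior from the wire it must cross about $n$ scales, and at each scale it survives with probability at most $e^{-cn}$.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Use cylindrical coordinates $(\rho,\vartheta,z)$, with $x_1=\rho\cos\vartheta$ and $|\vartheta|\le\pi$. Let $n$ be a large integer, $R=e^n$, and $I=\{\rho=0,\ |z|\le R\}$. Set
\begin{gather*}
 w=\exp\big(5n\min\{1,(2-d(\cdot,I))_+\}\big),\\
 \sE(f,f)=\int\big(f_\rho^2+n^2\rho^{-2}f_\vartheta^2+f_z^2\big)w\,dx,\qquad f\in W^{1,2}(\bR^3).
\end{gather*}

\noindent\emph{Step 1: The EHI.} The map $P(\rho,\vartheta,z)=(\rho,n\vartheta,z)$ is $n$-Lipschitz, and each segment lifts under $P$ to a curve of no greater length. If $f$ is $\sE$-harmonic, then $g=f\circ P$ is a weak solution of $\operatorname{div}(w\nabla g)=0$. Off the axis this is a change of variables, and the axis is removable because it has zero capacity. By \cite{Mos}, this equation satisfies a Harnack inequality with an absolute constant on balls of radius at most $1/n$, where $w$ varies by a bounded factor, and on balls where $w=1$.

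Let $f\ge0$ be $\sE$-harmonic in $B(x,100r)$. It is enough to show that $\sup f\le e^{Cn}\inf f$ on $B(x,r)$. Suppose first that $r\le1$, or that $w=1$ on $B(x,2r)$. Lift a segment between two points of $B(x,r)$. A chain of $O(n)$ balls of radius $r/n$ along the lift gives the bound.

Otherwise $r>1$, and $B(x,r)\subset B(p,5r)$ for some $p\in I$. Balls centred at $p$ are invariant under $P$. So $g$ is a solution in $B(p,96r)$, and it suffices to compare its values on $B(p,5r)$. If $r\le R$, move radially from any point of this ball to the cylinder $\{\rho=5r\}$. This takes $O(n)$ balls of radius $1/n$ while $\rho\le4$, and then $O(1+\log r)=O(n)$ balls of radius $\rho/2$. Any two points so reached are connected by $O(1)$ balls on which $w=1$. If $r>R$, then $w=1$ off $B(p,4r)$. The values of $g$ on $S(p,5r)$ are then comparable, and the maximum principle applies.

\smallskip\noindent\emph{Step 2: A function which is small on the wire.} Let $U=\{x_1>-3\}$, $\xi=(-3,0,0)$, $r=R/(2A_0)$ and $y=(r/2,0,0)$, in Cartesian coordinates. Let $v$ be the probability of reaching $\{\rho=R\}$ before leaving $U$. Then $v\in\sH_U(\xi,A_0r)$.

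In $\Omega=U\cap\{3<\rho<R\}$ we have $w=1$ and $|\vartheta|<\pi$. So the functions $\rho^{\pm\alpha n}\cos(\alpha\vartheta)$ are bounded and harmonic there. The process leaves $\Omega$ almost surely, as its radial part in $\Omega$ is a two-dimensional Bessel process. Take $\alpha=1/3$, so that $\cos(\alpha\vartheta)\ge\frac12$. From a point with $\rho=4$, optional stopping shows that the process leaves $\Omega$ through $\{\rho=R\}$ with probability at most $2(4/R)^{n/3}$, and through $\{\rho=3\}$ with probability at most $2(3/4)^{n/3}\le\frac12$. Hence $m=\sup_{\{\rho\le4\}}v$ satisfies $m\le2(4/R)^{n/3}+m/2$, and so
\begin{equation}\label{e:vsmall}
 v\le4(4/R)^{n/3}\quad\text{on }\{\rho\le4\}.
\end{equation}
Comparison with $R^{-n}(\rho^n-9^n\rho^{-n})\cos\vartheta$ in $\Omega\cap\{x_1>0\}$ gives
\begin{equation}\label{e:vlarge}
 v(y)\ge\tfrac12(4A_0)^{-n}.
\end{equation}

\smallskip\noindent\emph{Step 3: A function which is large on the wire.} Let
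\[ D=U\cap\{\rho<R,\ |z|<R\},\qquad \psi=1\wedge(x_1+3)_+,\qquad u=H_D\psi. \]
Then $u\in\sH_U(\xi,A_0r)$ and $u\le1$. Since $\psi=1$ wherever $w\ne1$, the energy of $\psi$ in $D$ is at most $4n^2R^2$. By the Dirichlet principle, the same is true of $u$. On the tube $T=\{\rho<1,\ |z|<R\}$ we have $w=R^5$, and $u=1$ at its ends. By the Cauchy--Schwarz inequality in $z$,
\[ \int_{T\cap\{|z|<1\}}(1-u)^2\,dx\le4R\int_Tu_z^2\,dx\le16n^2R^{-2}. \]
So for large $n$ there is $x\in T\cap\{|z|<1\}$ with $u(x)\ge\frac12$. Both $x$ and $y$ lie in $B_U(\xi,r)$. By \eqref{e:vsmall} and \eqref{e:vlarge},
\[ \frac{u(x)v(y)}{u(y)v(x)}\ge\frac1{16}(4A_0)^{-n}\Big(\frac{e^n}{4}\Big)^{n/3}\ge e^{n^2/4} \]
for all large $n$.
\end{proof}

\end{document}
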